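# Large-amplitude solutions with polynomial tails and sharp decay for Boltzmann mixtures of monatomic and polyatomic gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Boltzmann system for a mixture of monatomic and polyatomic gases with arbitrary masses, on $\mathbb T^3$ or $\mathbb R^3$. Alonso and Li proved global well-posedness for hard potentials and small perturbations of a Maxwellian with Gaussian tails, with decay $t^{-3/4}$ in $L^2_x\cap L^\infty_x$ on $\mathbb R^3$. We prove global existence and uniqueness for data with polynomial tails and arbitrarily large amplitude, provided the relative entropy is small, for all kernel exponents $-3<\gamma\le2$. For $\gamma\ge0$ we prove exponential decay on the torus. On $\mathbb R^3$ we prove the rate $t^{-\frac32(1-\frac1p)}$ in $L^p_x$ for $2\le p\le\infty$, with a matching lower bound.

## 1. Introduction

### 1.1 The model

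There are $n\ge1$ species, with masses $m_i>0$.

- A monatomic species has state space $Z_i=\mathbb R^3\ni v$. On it we put $\chi=d=I=0$ and $\varphi=1$.
- A polyatomic species has state space $Z_i=\mathbb R^3\times(0,\infty)\ni(v,I)$ and $\delta_i\ge2$ internal degrees of freedom. On it we put $\chi=1$, $d=\delta_i$ and $\varphi=I^{\delta_i/2-1}$.

Let $Z$ be the disjoint union of the $Z_i$, with Lebesgue measure $dz$. For $z\in Z_i$, $z_*\in Z_j$ and fixed $c_i>0$, set
$$\varepsilon=\tfrac12m_i|v|^2+I,\qquad \langle z\rangle=1+\varepsilon,\qquad M=c_i\varphi e^{-\varepsilon},$$
$$E(z,z_*)=\tfrac12m_{ij}|v-v_*|^2+I+I_*,\qquad m_{ij}=\frac{m_im_j}{m_i+m_j}.$$
A collision is a quadruple with $z,z'\in Z_i$ and $z_*,z_*'\in Z_j$ in the support of
$$\boldsymbol\delta=\delta(m_iv+m_jv_*-m_iv'-m_jv_*')\,\delta(\varepsilon+\varepsilon_*-\varepsilon'-\varepsilon_*').$$
For a collision, $E:=E(z,z_*)=E(z',z_*')$.

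For $x\in\Omega$, where $\Omega=\mathbb R^3$ or $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, we consider
$$\partial_tF+v\cdot\nabla_xF=Q(F):=\int(\varphi\varphi_*F'F_*'-\varphi'\varphi_*'FF_*)\,d\Lambda_z,\tag{1.1}$$
$$d\Lambda_z=b\,E^{(\gamma-1-d-d_*)/2}\,\boldsymbol\delta\,dz_*dz'dz_*',\qquad -3<\gamma\le2.$$
Here $b$ is a Borel function of the collision, bounded above and below by positive constants. It is invariant under exchanging the two particles and under exchanging primed and unprimed variables.

The model of Alonso and Li [AL] is the case $\gamma\in(0,1]$; their parameter $\eta$ equals $1-\gamma$.

The collision invariants are the functions with $\phi+\phi_*=\phi'+\phi_*'$ almost everywhere. They are spanned by $1_{Z_1},\dots,1_{Z_n}$, the components of $mv$, and $\varepsilon$ [Be, §2]. This is the only fact from kinetic theory that we use without proof.

We work with either of two families of weights:
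$$\text{(Pol)}\quad w_\ell=\langle z\rangle^{\ell+\chi},\qquad\qquad\text{(Gau)}\quad w_\ell=\langle z\rangle^\ell M^{-1/2}.$$
The corresponding norms are
$$\|g\|_\ell=\sup_zw_\ell|g|,\qquad \|f\|_{\ell,p}=\sup_zw_\ell(z)\|f(\cdot,z)\|_{L^p(\Omega)}.$$
The relative entropy is
$$\mathcal H(F)=\iint h(F)\,dx\,dz,\qquad h(F)=F\log\frac FM-F+M.$$
A *solution* is a function $F\ge0$ that satisfies (1.1) integrated along characteristics and has $\|F(t)\|_{k,\infty}$ locally bounded in $t$. We write $f=F-M$.

### 1.2 Previously known results

For the mixture (1.1), the strongest well-posedness theorem I know is [AL, Theorem 1.1]. It assumes $0<\gamma\le1$, the weight (Gau) with $k>3$, and that $\|f_0\|_{k,1}+\|f_0\|_{k,\infty}$ is small. It gives exponential decay on $\mathbb T^3$ and $\|f(t)\|_{k,2}+\|f(t)\|_{k,\infty}=O(t^{-3/4})$ on $\mathbb R^3$. Luo and Nie [LN] construct renormalized solutions for such mixtures, a class in which uniqueness is not available.

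More is known in special cases.

- **One polyatomic species, torus, Gaussian tails.** Duan and Li [DL] treat small data. Ko and Son [KS] treat large amplitude with small entropy, for $0<\gamma\le2$ and $k>7/2$.
- **Monatomic mixtures.** Briant and Daus [BD] and Briant [Br] treat small data with polynomial tails on the torus. Wang, Wang and Wu [WWW] treat small smooth data for soft potentials. Ko, Lee and Son [KLS] treat large amplitude with Gaussian tails on the torus for $0\le\gamma\le1$; their angular hypotheses and weight exponents differ from ours.
- **One monatomic species, polynomial tails.** Small data are treated in [GMM] on the torus and in [DLL] on $\mathbb R^3$. Cao [Cao] allows large amplitude when both the entropy and an $L^1_xL^\infty_v$ norm are small. A large-amplitude theorem for hard potentials on the torus is part of [HJKLP].

### 1.3 Results

**Theorem 1.** Let $-3<\gamma\le2$ and $\Omega=\mathbb T^3$ or $\mathbb R^3$. There is $k_0$, depending only on the model, with the following property. Use (Pol) with $k\ge k_0$, or (Gau) with $k>3$. For every $A\ge1$ there is $\kappa>0$ such that, if
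$$F_0\ge0,\qquad\|F_0\|_{k,\infty}\le A,\qquad\mathcal H(F_0)\le\kappa,$$
then (1.1) has a unique global solution with datum $F_0$. It satisfies $\sup_t\|F(t)\|_{k,\infty}\le CA^2$, with $C$ independent of $A$.

**Theorem 2.** Suppose also that $0\le\gamma\le2$. After decreasing $\kappa=\kappa(A)$, the following hold.

**(a)** Let $\Omega=\mathbb T^3$, and let $\iint\phi f_0\,dx\,dz=0$ for all collision invariants $\phi$. Then
$$\|f(t)\|_{k,\infty}\le C_Ae^{-ct}\|f_0\|_{k,\infty},$$
with $c>0$ independent of $A$.

**(b)** Let $\Omega=\mathbb R^3$ and $\|f_0\|_{k,1}\le B$, where $B<\infty$ is arbitrary. Then for $2\le p\le\infty$,
$$\|f(t)\|_{k,p}\le C_{A,B}(1+t)^{-\frac32(1-\frac1p)}\big(\|f_0\|_{k,1}+\|f_0\|_{k,\infty}\big).$$

**(c)** In (b), suppose $\iint\big(\varepsilon-\frac{5+d}2\big)f_0\,dx\,dz\ne0$. Then for $2\le p\le\infty$,
$$\liminf_{t\to\infty}\,t^{\frac32(1-\frac1p)}\|f(t)\|_{k,p}>0.$$

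Since $h(F)\le f^2/M$, in case (Gau) we have $\mathcal H(F_0)\le C\|f_0\|_{k,2}^2$. So Theorems 1 and 2 contain the main theorem of [AL], with their $\beta$ equal to $2k$. They also contain that of [KS]. The improvements are as follows.

1. **Polynomial tails.** To my knowledge this is the first global existence and uniqueness theorem with polynomial tails for the inhomogeneous equation with a polyatomic species, even for one species and small data.
2. **Large amplitude, including on $\mathbb R^3$.** For example, $F_0$ may equal $M$ outside a small ball in $x$ and be any function between $0$ and $A/w_k$ inside it. Vacuum is allowed.
3. **Sharp rates.** The $L^\infty_x$ rate improves from $t^{-3/4}$ to $t^{-3/2}$, which is optimal for every mixture. No smallness in $L^1_x$ is assumed.
4. **More kernels.** Well-posedness holds for $-3<\gamma\le2$, and decay for $0\le\gamma\le2$.

We claim no decay rate for $\gamma<0$, and we do not optimize $k_0$.

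**Method.** The main new estimate is Lemma 4. It bounds the gain term by a fixed fraction of the *nonlinear* collision frequency, plus a lower-order term, in all four collision types at once. The extra power $\chi$ in (Pol) gives every species the same energy tail and makes this estimate close.

Several other ideas are borrowed:

- the factor $1/\ell$ for polynomial weights and the splitting of the linear operator follow [GMM, Caf];
- the $L^2$–$L^\infty$ argument follows [G1];
- the use of small entropy follows [G2, DHWY, DW];
- the compensating operator in Lemma 9 is a variant of Kawashima's [Ka].

**Conventions.** Functions are Borel, and data are modified on a null set so that their bounds hold everywhere. The proofs work equally with essential suprema. We put
$$|f|_p=\big\|\,\|f(x,\cdot)\|_{L^1(Z)}\big\|_{L^p_x},\qquad |f|_*=\sup_{x_0}\int_{|x-x_0|\le1}\|f(x,\cdot)\|_{L^1(Z)}\,dx.$$
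Call $\ell$ *admissible* if $\ell>1$ in case (Gau), or $\ell\ge\ell_0$ in case (Pol), where $\ell_0\ge10$ is fixed in Lemma 4. We take $k_0=\ell_0+2$, so that $k-2$ is admissible in both cases. For admissible $\ell$,
$$M\le Cw_\ell^{-1}\le C'\langle z\rangle^{-10},\qquad |f|_*\le C|f|_p\le C'\|f\|_{\ell,p}.$$

## 2. Collision estimates

### 2.1 Preliminaries

For all $z,y\in Z$,
$$E(z,y)\le\varepsilon(z)+\varepsilon(y),\qquad\varepsilon(z)\le C\big(E(z,y)+\varepsilon(y)\big).\tag{2.1}$$
Consequently
$$\int\langle z_*\rangle^{-5}E^{\sigma/2}dz_*\le C\langle z\rangle^{\sigma/2}\qquad(-3<\sigma\le2).\tag{2.2}$$
For $\sigma\ge0$ this follows from $E\le\langle z\rangle\langle z_*\rangle$. For $\sigma<0$, the bound $\int\langle z_*\rangle^{-7/2}|v-v_*|^\sigma dz_*\le C$ handles the region $\langle z_*\rangle\ge c\langle z\rangle$. On the complement, $E\ge c'\langle z\rangle$ if $c$ is small.

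Define
$$\nu_H=\int H_*\varphi'\varphi_*'\,d\Lambda_z,\qquad\nu=\nu_M.$$
By scaling, $\int\varphi'\varphi_*'\boldsymbol\delta\,dz'dz_*'=c_{ij}E^{(1+d+d_*)/2}$. Hence
$$\nu_H(z)\asymp\int E(z,y)^{\gamma/2}H(y)\,dy\qquad(H\ge0).\tag{2.3}$$
Let $B_z=\{z_*:\varepsilon_*\le1,\ |v_*-v|\ge r_0\}$, with $r_0>0$ so small that $\inf_z\int_{B_z}M>0$. On $B_z$ we have $E\asymp\langle z\rangle$. Together with (2.2), this gives
$$\nu_H(z)\ge c\langle z\rangle^{\gamma/2}\int_{B_z}H\quad(H\ge0),\qquad\nu\asymp\langle z\rangle^{\gamma/2}.\tag{2.4}$$

We use the measures
$$d\Gamma_z=\varphi\varphi_*\,d\Lambda_z,\qquad d\Pi_z=M'M_*'\,d\Gamma_z=MM_*\varphi'\varphi_*'\,d\Lambda_z,$$
$$d\Gamma^0_z=E^{(\gamma-1)/2-\chi-\chi_*}\boldsymbol\delta\,dz_*dz'dz_*'=c'_{ij}E^{\gamma/2}\,dz_*\,d\mathbb P.$$
Here $\mathbb P$ is a probability measure in $(z',z_*')$ that depends on $(z,z_*)$. The measure $d\Pi=d\Pi_z\,dz$ has both symmetries of $b$. All internal energies in a collision are at most $E$, and $\delta_i\ge2$. Therefore
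$$\varphi\varphi_*\,d\Lambda_z\le C\,d\Gamma_z^0,\qquad\varphi'\varphi_*'\,d\Lambda_z\le C\,d\Gamma_z^0,\qquad\sqrt{M'M_*'}\,d\Gamma_z\le C\sqrt{MM_*}\,d\Gamma^0_z.\tag{2.5}$$
The third bound follows from the geometric mean of the first two.

If $\chi+\chi_*=0$, then under $\mathbb P$ the vector $u'=v'-v_*'$ is uniform on the sphere $m_{ij}|u'|^2=2E$. Otherwise it has density proportional to $(2E-m_{ij}|u'|^2)^{\chi+\chi_*-1}$ on the enclosed ball. In every case $\int|u'|^{-2}d\mathbb P\le C/E$.

Given $|u'|$, each of $v',v_*'$ is uniform on a sphere of radius $\asymp|u'|$. A sphere or plane meets a ball of radius $r$ in area at most $4\pi r^2$. Thus
$$\mathbb P(|v'-v_0|\le r)+\mathbb P(|v_*'-v_0|\le r)\le Cr^2/E\qquad(v_0\in\mathbb R^3).\tag{2.6}$$

The next lemma is all we need of the Carleman representation.

**Lemma 3.** Fix $z$ and the species $j$ of $z_*$. Let $y$ be one of $z',z_*'$, let $\bar y$ be the other, and put $\bar\chi=\chi(\bar y)$. For fixed $y$, let
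$$V(a)=\int_{\varepsilon_*\le a}\boldsymbol\delta\,dz_*d\bar y.$$
If $\chi_*+\bar\chi\ge1$, then $V(a)\le Ca^{1/2+\chi_*+\bar\chi}$. Otherwise $V(a)\le Ca/|v-v(y)|$.

*Proof.* If $\bar\chi=1$, integrate the deltas in $\bar y$. What remains is at most $C|\{\varepsilon_*\le a\}|=Ca^{3/2+\chi_*}$. If $\bar\chi=0$ and $\chi_*=1$, integrate them in $v(\bar y)$ and $I_*$, which leaves at most $Ca^{3/2}$.

Suppose $\bar\chi=\chi_*=0$. We may assume $v(y)\neq v$, since the remaining set is null by (2.6). Integrate the momentum delta in $v(\bar y)$. The energy constraint then confines $v_*$ to a sphere or plane, and its gradient is $m_j(v_*-v(\bar y))$.

We claim that $|v_*-v(\bar y)|\asymp|v-v(y)|$. If $y=z'$, this is conservation of momentum. If $y=z_*'$, all four particles are monatomic, so $u=v-v_*$ satisfies $|u|=|u'|$. With $\alpha=m_j/(m_i+m_j)$,
$$|v'-v_*|=|\alpha u'+(1-\alpha)u|=|\alpha u+(1-\alpha)u'|=|v-v_*'|.$$
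The coarea formula and the area bound finish the proof. ∎

### 2.2 The gain estimate

From now on, $y$ denotes whichever of $z',z_*'$ has the smaller energy ($z'$ in case of a tie), and $\bar y$ denotes the other. Thus $2\langle\bar y\rangle\ge\langle z\rangle+\langle z_*\rangle$. Define
$$\mathcal G(H,G)=\int H(y)G(\bar y)\,d\Gamma_z,\qquad\mathcal Q(H,G)=\mathcal G(H,G)-\nu_HG.$$
Then $Q(F)=\mathcal Q(F,F)$. Put $\mu=\langle z\rangle^{\gamma/2-1}$, so that $\mu\le1$ and $\mu\le C\nu/\langle z\rangle$.

**Lemma 4.** If $\ell_0$ is large enough, then for all admissible $\ell,\ell'$ and all $H\ge0$,
$$w_\ell\,\mathcal G(H,w_\ell^{-1})\le\theta\,\nu_H+C_{\ell,\ell'}\|H\|_{\ell'}\,\mu,$$
where $\theta=\frac14$ in case (Pol) and $\theta=0$ in case (Gau).

*Proof.* **Case (Gau).** By (2.5), the left side is at most
$$C\|H\|_{\ell'}\int\sqrt{M_*}\,\langle y\rangle^{-\ell'}d\Gamma_z^0.$$
Since $\ell'>1$, the layer-cake formula, (2.6) and (2.1) give
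$$\int\langle y\rangle^{-\ell'}d\mathbb P\le C\min(1,E^{-1})\le C\langle z_*\rangle/\langle z\rangle.$$
Now apply (2.2).

**Case (Pol), region $\langle y\rangle>\langle z\rangle/\ell$.** Here $H(y)\le C\|H\|_{\ell'}\langle z\rangle^{-\ell'}$ and $w_\ell^{-1}(\bar y)\le C\langle z\rangle^{5-\ell}\langle z_*\rangle^{-5}$. By (2.5) and (2.2), this region contributes at most
$$C\|H\|_{\ell'}\langle z\rangle^{6-\ell'+\gamma/2}\le C\|H\|_{\ell'}\mu.$$

**Case (Pol), region $\langle y\rangle\le\langle z\rangle/\ell$.** In this step all constants are independent of $\ell$. Fix the species of $z_*$ and which of $z',z_*'$ is $y$. Let $\Delta=\varepsilon(z)-\varepsilon(y)$. Then
$$\Delta\ge(1-1/\ell)\langle z\rangle,\qquad\varepsilon(y)\le\Delta/(\ell-1),\qquad\varepsilon(\bar y)=\Delta+\varepsilon_*.$$
For large $\ell_0$, (2.1) gives
$$E=E(y,\bar y)\asymp\Delta+\varepsilon_*,\qquad E(z,y)\asymp\Delta.$$
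We claim that
$$V(\Delta s)\le C\Delta^{1/2+\chi_*+\bar\chi}\,s(1+s)^{3/2}\qquad(s>0).\tag{2.7}$$
If $\chi_*+\bar\chi\ge1$, this is immediate from Lemma 3. Otherwise it suffices to show $|v-v(y)|\ge c\Delta^{1/2}(1+s)^{-1/2}$ whenever $V(\Delta s)\ne0$. There are two possibilities.

- If $y=z'$, then $\Delta=\frac12m_j(v_*'-v_*)\cdot(v_*'+v_*)\le C|v-v(y)|\sqrt{\Delta(1+s)}$.
- If $y=z_*'$, all particles are monatomic and $|v-v(y)|^2\asymp E(z,y)\asymp\Delta$.

This proves (2.7).

Let $q=\ell+\bar\chi+\chi+\chi_*+(1-\gamma)/2$. By (2.5) and (2.7), the coefficient of $H(y)\,dy$ in $\mathcal G(H,w_\ell^{-1})$ is at most
$$\begin{aligned}C\int(\Delta+\varepsilon_*)^{-q}\boldsymbol\delta\,dz_*d\bar y&=Cq\Delta^{-q}\int_0^\infty\frac{V(\Delta s)}{(1+s)^{q+1}}\,ds\\&\le\frac{Cq}{(q-\frac32)(q-\frac52)}\,\Delta^{\gamma/2-\ell-\chi}.\end{aligned}$$
Moreover $w_\ell(z)\Delta^{-\ell-\chi}\le(1-1/\ell)^{-\ell-1}\le8$. So by (2.3) this region contributes at most
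$$\frac C\ell\int E(z,y)^{\gamma/2}H(y)\,dy\le\frac{C'}\ell\,\nu_H.$$
Take $\ell_0\ge4C'$. ∎

By the Minkowski and Hölder inequalities, bounds for positive operators in $z$ carry over to mixed norms. Lemma 4, (2.2) and $\nu\le C\langle z\rangle$ therefore give, for admissible $\ell,\ell'$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$,
$$\|\nu^{-1}\mathcal Q(H,G)\|_{\ell,p}+\|\mathcal Q(H,G)\|_{\ell-1,p}\le C\|H\|_{\ell',p_1}\|G\|_{\ell,p_2}.\tag{2.8}$$
The same bound holds for the gain and loss parts separately.

### 2.3 Truncation

We have $Q(M+f)=Lf+Q(f)$, where $L=K-\nu$ and, with $a=f/M$,
$$Kf=\mathcal G(M,f)+\mathcal G(f,M)-M\nu_f=\int(a'+a_*'-a_*)\,d\Pi_z.$$
Let $\Theta_N$ be the set of collisions such that:

- $\varepsilon+\varepsilon_*\le N$ and $E\ge1/N$;
- each of $v,v_*$ is at distance at least $1/N$ from each of $v',v_*'$.

This set has both collision symmetries. Write $K=K_N+R_N$ by splitting the integral over $\Theta_N$ and its complement. Let $\bar K$ and $\bar R_N$ be the positive operators obtained by replacing $-a_*$ with $+a_*$.

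Apply Lemma 4 to $\mathcal G(M,w_\ell^{-1})$, and (2.8) with weight $\ell+1$ to the other two terms. This gives
$$w_\ell\,\bar K(w_\ell^{-1})\le\theta\nu+C\mu.\tag{2.9}$$
Finally put
$$\mathcal Jf=\mathcal G(|f|,w_\ell^{-1})+\mathcal G(w_\ell^{-1},|f|)+w_\ell^{-1}\nu_{|f|},$$
so that $|Kf|\le C\mathcal Jf$.

**Lemma 5.** Let $\ell$ be admissible and let $R,\eta>0$.

**(a)** On $\{\varepsilon\le R\}$ we have $w_\ell\mathcal Jf\le\eta\|f\|_\ell+C_{R,\eta}\|f\|_{L^1(Z)}$.

**(b)** For $f=f(x,z)$ and $s>0$,
$$\sup_x\int\mathcal Jf(x-sv,z)\,dz\le\min\big\{C\|f\|_{\ell,\infty},\ \eta\|f\|_{\ell,\infty}+C_\eta(1+s^{-3})|f|_*\big\}.$$

**(c)** $K_N$ has an integral kernel bounded by $C_NM(z)$. For large $N$, $w_\ell\bar R_N(w_\ell^{-1})\le\nu/2$.

*Proof.* On $\Theta_N$ we have $d\Gamma_z\le C_NM(z)\,\boldsymbol\delta\,dz_*dz'dz_*'$. Lemma 3 and (2.5) then give
$$\int_{\Theta_N}(|f'|+|f_*'|)\,d\Gamma_z+M\int_{\Theta_N}|f_*|\varphi'\varphi_*'\,d\Lambda_z\le C_NM(z)\|f\|_{L^1}.\tag{2.10}$$
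This proves the kernel bound in (c).

For $\varepsilon\le R$, (2.5) shows that both measures
$$\frac{w_\ell(z)}{w_\ell(z')w_\ell(z_*')}\,d\Gamma_z\qquad\text{and}\qquad\frac{\varphi'\varphi_*'}{w_\ell(z_*)}\,d\Lambda_z$$
are at most $C_R\langle z_*\rangle^{-5}d\Gamma_z^0$. Choose $\sigma\in(0,1]$ with $\gamma-2\sigma>-3$. By (2.6),
$$\mathbb P(\Theta_N^c)\le1_{\{\varepsilon_*>N-R\}}+C(NE)^{-\sigma}.$$
Hence, by (2.2),
$$\sup_{\varepsilon\le R}\int_{\Theta_N^c}\langle z_*\rangle^{-5}d\Gamma^0_z\to0\qquad(N\to\infty).\tag{2.11}$$

Now (2.10) and (2.11) prove (a). The bound for $\bar R_N$ follows from (2.9) on $\{\varepsilon>R\}$, with $R$ large, and from (2.11) on $\{\varepsilon\le R\}$.

For (b), (2.8) gives $\mathcal Jf\le C\nu w_\ell^{-1}\|f\|_{\ell,\infty}$. This proves the first bound, and shows that $\{\varepsilon>R\}$ contributes at most $\frac\eta2\|f\|_{\ell,\infty}$ for large $R$. On $\{\varepsilon\le R\}$ use (a) and the change of variables $v\mapsto x-sv$, which gives
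$$\int_{\varepsilon\le R}\|f(x-sv,\cdot)\|_{L^1}\,dz\le C_R(1+s^{-3})|f|_*.\qquad∎$$

## 3. Proof of Theorem 1

Write $w=w_k$ and $\mathcal T=\partial_t+v\cdot\nabla_x$. For any $H\ge0$, integration along a characteristic gives
$$\int_0^t\nu_H(s)\,e^{-\int_s^t\nu_H}\,ds\le1.\tag{3.1}$$

**Lemma 6.** If $F_0\ge0$ and $\|F_0\|_{k,\infty}\le A$, there is a solution on $[0,c/A]$ with $\|F\|_{k,\infty}\le2A$. Solutions are unique.

*Proof.* Set $F^0=0$ and solve
$$(\mathcal T+\nu_{F^n})F^{n+1}=\mathcal G(F^n,F^n),\qquad F^{n+1}(0)=F_0.$$
Then $F^n\ge0$. By Lemma 4 and (3.1), the quantity $A_n=\sup_{t\le T}\|F^n\|_{k,\infty}$ satisfies
$$A_{n+1}\le A+\tfrac14A_n+CTA_n^2.$$
So $A_n\le2A$ when $T=c/A$ and $c$ is small.

Put $D^n=F^n-F^{n-1}$ and $H^n=\frac12(F^n+F^{n-1})\ge0$. For $n\ge1$ we have $D^{n+1}(0)=0$ and
$$(\mathcal T+\nu_{H^n})D^{n+1}=\mathcal G(H^n,D^n)+\mathcal G(D^n,H^n)-\nu_{D^n}H^{n+1}.$$
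Apply Lemma 4 with $\ell=k-1$ to the first term, and (2.8) with $(\ell',\ell)=(k-1,k)$ to the others. We get
$$\sup_{t\le T}\|D^{n+1}\|_{k-1,\infty}\le(\tfrac14+CAT)\sup_{t\le T}\|D^n\|_{k-1,\infty}.$$
Hence $F^n$ converges to a solution. The same estimate, applied to the difference of two solutions on successive short intervals, proves uniqueness. ∎

**Lemma 7.** Every solution satisfies $\mathcal H(F(t))\le\mathcal H(F_0)$.

*Proof.* Fix a bounded time interval; constants may depend on the bound for $F$ there. For $0<\sigma<1$ let $F_\sigma=F+\sigma M$, and let $\Phi=\langle z\rangle+|\log\varphi|$. Then
$$|\log(F_\sigma/M)|\le C(\Phi+|\log\sigma|),\qquad h(F_\sigma)\le C\langle z\rangle^{-10}\Phi,\qquad|Q(F)-Q(F_\sigma)|\le C\sigma\langle z\rangle^{-10}.$$
With $a=F_\sigma/M$, the symmetries of $\Pi$ give
$$\int Q(F_\sigma)\log a\,dz=-\frac14\int(a'a_*'-aa_*)\log\frac{a'a_*'}{aa_*}\,d\Pi\le0.$$
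Since $\mathcal Th(F_\sigma)=Q(F)\log a$, it follows that
$$\int\mathcal Th(F_\sigma)\,dz\le C\sigma(1+|\log\sigma|).$$
On $\mathbb T^3$, integrate in $t,x$ and let $\sigma\to0$.

On $\mathbb R^3$, first multiply by $\zeta=\exp(-\sqrt{1+|x|^2}/r)$, with $r\ge1$. Letting $\sigma\to0$, we find that $Y(t)=\iint h(F)\zeta$ satisfies
$$Y(t)\le\mathcal H(F_0)+\frac1r\int_0^t\!\iint|v|h(F)\zeta\le\mathcal H(F_0)+r^{-1/2}\int_0^tY+\frac{Ct}r.$$
Here we split at $|v|=\sqrt r$ and used $\int\zeta\,dx\le Cr^3$ and $\int|v|^7h(F)\,dz\le C$. Apply Grönwall's lemma and let $r\to\infty$. ∎

**The a priori bound.** Enlarging $A$ by a fixed factor, assume $A\ge\|M\|_k$. Let $\bar A=C_*A^2$, where $C_*\ge4$ is chosen below.

Suppose $F$ is a solution on $[0,T]$ with $\|F\|_{k,\infty}\le2\bar A$. We show that $\|F\|_{k,\infty}\le\bar A$ if $\kappa$ is small, independently of $T$. Repeated use of Lemma 6, with time step $c/\bar A$, then proves Theorem 1. Below, $o(1)$ denotes a quantity that tends to $0$ as $\kappa\to0$ for fixed $A$, uniformly in $T$ and in the solution.

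*Step 1: the solution is close to damped free transport.* Taylor's formula gives
$$h(F)\ge\frac{f^2}{2\max(F,M)}\ge\frac{wf^2}{4\bar A}.$$
By Lemma 7 and the Cauchy–Schwarz inequality,
$$|f(t)|_*+|f(t)|_2\le C\sqrt{\bar A\kappa}.\tag{3.2}$$
Define
$$f^\flat=e^{-\nu t}f_0(x-tv,z),\qquad\mathcal Dg=\int_0^te^{-\nu(t-s)}g(s,x-(t-s)v,z)\,ds,$$
$$F^\flat=M+f^\flat=(1-e^{-\nu t})M+e^{-\nu t}F_0(x-tv,z).$$
Then $0\le F^\flat\le A/w$. The remainder $g=F-F^\flat$ equals $\mathcal D(Q(F)+\nu f)$, and
$$|Q(F)+\nu f|=|\mathcal G(f,F)+\mathcal G(M,f)-\nu_fF|\le2\bar A\,\mathcal Jf.$$

On $\{\varepsilon>R\}$ use $|g|\le2\bar A/w$. On $\{\varepsilon\le R\}$, $\nu$ is bounded below. There we use the first bound of Lemma 5(b) for time lags below $\tau$, and the second for the others. This gives
$$|g(t)|_\infty\le C\bar A\int_{\varepsilon>R}\frac{dz}w+C_R\bar A\Big((\tau+\eta)\bar A+C_{\eta,\tau}\sqrt{\bar A\kappa}\Big).$$
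Choosing $R$, then $\tau$ and $\eta$, and then $\kappa$, we conclude that
$$\sup_t|g(t)|_\infty=o(1).\tag{3.3}$$

*Step 2: damping.* Fix $\tau\in(0,1]$. We have $F\ge(1-e^{-\nu t})M-|g|$. So for small $\kappa$, (2.4) and (3.3) give $\nu_F\ge c\tau\langle z\rangle^{\gamma/2}$ for $t\ge\tau$, with $c$ independent of $A$. Along every characteristic, therefore,
$$\int_0^t\mu\,e^{-\int_s^t\nu_F}\,ds\le\tau+\frac C{\tau\langle z\rangle}.\tag{3.4}$$

*Step 3: high energies.* Integrate $(\mathcal T+\nu_F)F=\mathcal G(F,F)$ along characteristics. Lemma 4, (3.1) and (3.4) give, for $\varepsilon>R$,
$$wF\le A+\tfrac12\bar A+C\bar A^2\Big(\tau+\frac1{\tau R}\Big).$$
Choose $\tau$, and then $R$, so that the last term is at most $1$. Then $wF\le\bar A$ on $\{\varepsilon>R\}$.

*Step 4: bounded energies.* On $\{\varepsilon\le R\}$, Lemma 5(a) and (3.3) give $w\mathcal Jg=o(1)$. In particular $\nu_{F^\flat}\le\nu_F+o(1)$. Write
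$$\mathcal G(F,F)=\mathcal G(F^\flat,F^\flat)+\mathcal G(g,F)+\mathcal G(F^\flat,g),$$
and apply Lemma 4 to the first term. For small $\kappa$,
$$w\,\mathcal G(F,F)\le\tfrac14A\nu_F+CA^2\mu+o(1)\le\tfrac14A\nu_F+(CA^2+1)\mu.$$
By (3.1), and by (3.4) with $\tau=1$, we get $wF\le C_1A^2$. The constant $C_1$ is independent of $A$ and $C_*$. Take $C_*=\max(4,C_1)$. ∎

## 4. Linear decay

From now on $0\le\gamma\le2$. Put $\nu_0=\inf\nu>0$ and $\lambda=\nu_0/4$, and let $\ell$ be admissible.

The equation $\mathcal Tf=Lf+g$ means
$$f=f^\flat+\mathcal D(Kf+g).\tag{4.1}$$
We have $\|\mathcal Dg(t)\|_{\ell,p}\le\sup_{s\le t}\|g(s)/\nu\|_{\ell,p}$. By (2.9), for large $a$ the operator $\mathcal DK$ has norm at most $\frac12$ with respect to $\sup_te^{-at}\|f(t)\|_{\ell,p}$. So (4.1) has a unique solution that is locally bounded in $\|\cdot\|_{\ell,p}$, and it is given by a Neumann series.

Write this solution as $S(t)f_0$ when $g=0$. If $\|g(s)\|_{\ell,p}$ is locally bounded, Fubini's theorem applied to the series gives
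$$f(t)=S(t)f_0+\int_0^tS(t-s)g(s)\,ds.$$

**Lemma 8.** A solution of (4.1) that is locally bounded in $\|\cdot\|_{\ell,p}$ satisfies, for $t\ge t_0$,
$$\|f(t)\|_{\ell,p}\le Ce^{-\lambda(t-t_0)}\|f(t_0)\|_{\ell,p}+C\sup_{t_0\le s\le t}e^{-\lambda(t-s)}\big(\|g(s)/\nu\|_{\ell,p}+|f(s)|_p\big).$$
For $p=\infty$ one may replace $|f|_\infty$ by $|f|_*$.

*Proof.* Take $t_0=0$ and write $X^\#=\sup_{s\le t}e^{\lambda s}X(s)$. By Lemma 5(c),
$$w_\ell\|Kf(\cdot,z)\|_{L^p}\le\tfrac12\nu\|f\|_{\ell,p}+C|f|_p.$$
Since $\nu/(\nu-\lambda)\le4/3$, equation (4.1) gives
$$\|f\|_{\ell,p}^\#\le\|f_0\|_{\ell,p}+\tfrac23\|f\|_{\ell,p}^\#+C|f|_p^\#+C\|g/\nu\|_{\ell,p}^\#.$$
This proves the first claim.

For the second, integrate the absolute value of (4.1) in $z$ and use Lemma 5(b), splitting at time lag $\tau$:
$$|f|_\infty^\#\le C\|f_0\|_{\ell,\infty}+C\|g/\nu\|_{\ell,\infty}^\#+C(\tau+\eta)\|f\|_{\ell,\infty}^\#+C_{\eta,\tau}|f|_*^\#.$$
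Insert this in the previous inequality and take $\tau,\eta$ small. ∎

Let $\mathfrak h=L^2(Z,M^{-1}dz)$. Let $P$ be the orthogonal projection onto
$$\mathcal N=\{\phi M:\phi\text{ a collision invariant}\}.$$
Since $P$ depends only on the moments $\int\phi f\,dz$, it is also defined and bounded for $\|\cdot\|_\ell$. The symmetries of $\Pi$ give $PL=LP=0$ and $PQ(f)=0$. Put $\rho(\xi)=|\xi|^2/(1+|\xi|^2)$.

**Lemma 9.** $K$ is bounded on $\mathfrak h$, and in operator norm on $\mathfrak h$,
$$\|e^{tL}(1-P)\|\le e^{-ct},\qquad\|e^{t(L-iv\cdot\xi)}\|\le Ce^{-c\rho(\xi)t}.$$

*Proof.* *Spectral gap.* The collision symmetries generate involutions that exchange $z$ with each of $z',z_*,z_*'$. Hence $K$, $K_N$, $\bar K$ and $\bar R_N$ are symmetric in $\mathfrak h$.

Take $\psi=w_2^{-1}$ from the family (Gau), whichever family is used elsewhere. By (2.9) and Lemma 5(c), $\bar K\psi\le C\psi$, and $\bar R_N\psi\le\frac12\nu\psi$ for large $N$. We apply Schur's test, that is, the inequality
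$$2|f(z)f(y)|\le|f(z)|^2\frac{\psi(y)}{\psi(z)}+|f(y)|^2\frac{\psi(z)}{\psi(y)}.$$
It shows that $K$ is bounded and that $|(R_Nf,f)|\le\frac12(\nu f,f)$.

The kernel bound in Lemma 5(c) makes $K_N$ Hilbert–Schmidt. By Weyl's theorem, the self-adjoint operator $-L=(\nu-R_N)-K_N$ has essential spectrum in $[\nu_0/2,\infty)$. Also, with $a=f/M$,
$$-(Lf,f)=\tfrac14\int|a'+a_*'-a-a_*|^2\,d\Pi,$$
so $-L\ge0$ and $\ker L=\mathcal N$. Thus $-(Lf,f)\ge c\|f^\perp\|^2$, where $f^\perp=(1-P)f$. This gives the first bound.

*Hypocoercivity.* Write $\xi=|\xi|\omega$ with $|\omega|=1$, and let $W$ be multiplication by $v\cdot\omega$. The operator
$$J_0=M^{1/2}(\omega\cdot\nabla_v)M^{-1/2}$$
is skew-symmetric on polynomial multiples of $M$, and $J_0W-WJ_0=1$.

Let $P_1$ be the orthogonal projection onto $\mathcal N+\sum_lv_l\mathcal N$, and put $J=P_1J_0P_1$. Then $iJ$ is self-adjoint. The operators $J$, $JW$ and $JL$ are bounded uniformly in $\omega$, because the range of $P_1$ is finite-dimensional and lies in the domains of $W$ and $L$. For $f\in\mathcal N$,
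$$2\operatorname{Re}(JWf,f)=2\operatorname{Re}(J_0Wf,f)=\|f\|^2.$$
So if $\partial_tf=Lf-i|\xi|Wf$, with data in the domain of the generator, then
$$\frac d{dt}(iJf,f)\ge|\xi|\,\|Pf\|^2-C(1+|\xi|)\|f\|\|f^\perp\|.$$

For small $\alpha>0$, the functional
$$Y=\|f\|^2-\frac{\alpha|\xi|}{1+|\xi|^2}(iJf,f)$$
is equivalent to $\|f\|^2$, and
$$Y'\le-2c\|f^\perp\|^2-\alpha\rho\|Pf\|^2+C\alpha\sqrt\rho\,\|f\|\|f^\perp\|\le-\tfrac12\alpha\rho\|f\|^2.$$
The second bound follows by density. ∎

For $g=g(z)$, define $S_\xi(t)$ by $S(t)(e^{ix\cdot\xi}g)=e^{ix\cdot\xi}S_\xi(t)g$.

**Lemma 10.** There is $c\in(0,\lambda)$ such that the following hold.

**(a)** $\|S_\xi(t)g\|_\ell\le Ce^{-c\rho(\xi)t}\|g\|_\ell$.

**(b)** If $Pg=0$, then $\|S_0(t)g\|_\ell\le Ce^{-ct}\|g\|_\ell$.

**(c)** If $g(x,z)$ has spatial Fourier support in $\{|\xi|\ge1\}$, then $\|S(t)g\|_{\ell,2}\le Ce^{-ct}\|g\|_{\ell,2}$.

**(d)** On $\mathbb R^3$, put $[g]_\ell=\|g\|_{\ell,1}+\|g\|_{\ell,2}$. Then
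$$\|S(t)g\|_{\ell,2}\le C(1+t)^{-3/4}[g]_\ell,\qquad|S(t)g|_*\le C(1+t)^{-3/2}[g]_\ell.$$
If moreover $Pg=0$, then $\|S(t)g\|_{\ell,2}\le C(1+t)^{-5/4}[g]_{\ell+1}$.

*Proof.* (a) Fix $N$ as in Lemma 5(c). Let $u$ solve
$$(\partial_t+iv\cdot\xi+\nu)u=R_Nu,\qquad u(0)=g.$$
As in Lemma 8, $\|u(t)\|_\ell\le3e^{-\lambda t}\|g\|_\ell$.

The difference $\tilde u=S_\xi(t)g-u$ has zero initial value and solves
$$(\partial_t+iv\cdot\xi-L)\tilde u=K_Nu.$$
By Lemma 5(c), $\|K_Nu\|_{\mathfrak h}\le C\|u\|_\ell$. Since $K$ is bounded on $\mathfrak h$, the Neumann series for $\tilde u$ converges there too. So
$$\tilde u(t)=\int_0^te^{(t-s)(L-iv\cdot\xi)}K_Nu(s)\,ds.$$
Lemma 9 gives $\|\tilde u\|_{L^1}\le C\|\tilde u\|_{\mathfrak h}\le Ce^{-c\rho t}\|g\|_\ell$. Hence $\|S_\xi(t)g\|_{L^1}$ obeys the same bound. Lemma 8 with $p=\infty$, applied to $e^{ix\cdot\xi}S_\xi(t)g$, yields (a).

(b) Now $PS_0(t)g=0$, so $P\tilde u=-Pu$ decays exponentially. So does $(1-P)\tilde u$, by Lemma 9. Conclude as in (a).

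(c) Repeat (a) with the norms $\|\cdot\|_{\ell,2}$, $L^2(\Omega;\mathfrak h)$ and $|\cdot|_2$. All the operators preserve Fourier support, on which $\rho\ge1/2$. Plancherel's theorem and Lemma 9 bound $\tilde u$, and Lemma 8 with $p=2$ concludes.

(d) By (c), frequencies $|\xi|\ge1$ contribute exponentially small terms to both $\|\cdot\|_{\ell,2}$ and $|\cdot|_*$. For $|\xi|<1$ use (a), the bound $\|\hat g(\xi)\|_\ell\le\|g\|_{\ell,1}$, and
$$\int_{|\xi|<1}|\xi|^{2j}e^{-c\rho t}d\xi\le C(1+t)^{-3/2-j}\qquad(j=0,1).$$
Plancherel's theorem for each $z$ gives the first estimate. Fourier inversion gives the second.

If $Pg=0$, the identity
$$S_\xi(t)g=S_0(t)g-i\int_0^tS_\xi(t-s)(v\cdot\xi)S_0(s)g\,ds,$$
together with (a) and (b), gives
$$\|S_\xi(t)g\|_\ell\le C\big(e^{-ct}+|\xi|e^{-c\rho t/2}\big)\|g\|_{\ell+1}.$$
This proves the last estimate. ∎

## 5. Proof of Theorem 2

The perturbation $f$ solves (4.1) with $g=Q(f)$, and $\|f\|_{k,\infty}\le\bar A$. Let $\eta_0>0$ be a small constant, independent of $A$ and $B$. Its size is fixed by the absorption arguments below.

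**Step 1: finite times.** We claim that, for $1\le p\le\infty$,
$$\|f(t)\|_{k,p}\le C_Ae^{C_At}\|f_0\|_{k,p}.\tag{5.1}$$
Consider the linear equation
$$u=f^\flat+\mathcal D\big(Ku+\mathcal Q(u,f)\big).$$
By (2.8), $\|\mathcal Q(u,f)\|_{k-1,p}\le C\bar A\|u\|_{k-1,p}$. So the Neumann series for $u$ converges in $\sup_te^{-C_At}\|u(t)\|_{k-1,p}$, both for the given $p$ and for $p=\infty$. Uniqueness for $p=\infty$ gives $u=f$. This proves (5.1) with $k-1$ in place of $k$.

Next, $\|Q(f)/\nu\|_{k,p}\le C\bar A\|f\|_{k-1,p}$ by (2.8). Solving (4.1) with this source gives (5.1).

**Step 2: the amplitude becomes small.** For every $\eta>0$,
$$\|Q(f)/\nu\|_{k,\infty}\le\|f\|_{k,\infty}\big(\eta\|f\|_{k,\infty}+C_\eta|f|_\infty\big).$$
For $\varepsilon>R$, with $R$ large, this follows from Lemma 4, the bound $\mu\le C\nu/R$, and
$$\nu_{|f|}\le C\nu\int\langle z_*\rangle|f_*|\,dz_*\le\nu\big(\eta\|f\|_k+C_\eta\|f\|_{L^1}\big).$$
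For $\varepsilon\le R$ it follows from Lemma 5(a).

By (3.3), $|f(t)|_\infty\le CAe^{-\nu_0t}+o(1)$. Lemma 8 therefore gives
$$\|f(t)\|_{k,\infty}\le C\eta\bar A^2+C_{A,\eta}\big(e^{-\lambda t}+o(1)\big).$$
Choose $\eta$, and then $\kappa(A)$ and $T_1(A)$, so that
$$\|f(t)\|_{k,\infty}\le\eta_0\qquad(t\ge T_1).$$

For $t\ge T_1$ we have $\|Q(f)/\nu\|_{k,p}\le C\eta_0\|f\|_{k,p}$, so this term can be absorbed in Lemma 8. Thus, if $\|f_0\|_{k,p}<\infty$ and $t\ge t_0\ge T_1$,
$$\|f(t)\|_{k,p}\le Ce^{-\lambda(t-t_0)}\|f(t_0)\|_{k,p}+C\sup_{t_0\le s\le t}e^{-\lambda(t-s)}|f(s)|_p.\tag{5.2}$$
For $p=\infty$, $|f|_*$ may replace $|f|_\infty$.

**Step 3: proof of (a).** The moment conditions are conserved, and $Q(f)$ also satisfies them. For any function satisfying them, apply Lemma 10(b) to its spatial mean and Lemma 10(c) to the remainder. Duhamel's formula with $\ell=k-1$ then gives
$$|f(t)|_*\le Ce^{-c(t-T_1)}\|f(T_1)\|_{k,\infty}+C\eta_0\int_{T_1}^te^{-c(t-s)}\|f(s)\|_{k,\infty}\,ds.$$
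Let
$$U=\sup_{T_1\le t\le T}e^{c(t-T_1)/2}\|f(t)\|_{k,\infty}.$$
By (5.2), $U\le C\|f(T_1)\|_{k,\infty}+C\eta_0U$. Absorb the last term, and use (5.1) on $[0,T_1]$.

**Step 4: proof of (b).** By (5.1), (5.2) and (3.2),
$$\|f(t)\|_{k,2}\le C_{A,B}e^{-\lambda t}+C\sqrt{\bar A\kappa}.$$
After decreasing $\kappa(A)$, there is $T_2=T_2(A,B)\ge T_1$ such that $\|f(t)\|_{k,2}\le\eta_0$ for $t\ge T_2$. Only $T_2$, and not $\kappa$, depends on $B$.

Estimate (5.1) covers $[0,T_2]$ and gives
$$D:=\|f(T_2)\|_{k,1}+\|f(T_2)\|_{k,\infty}\le C_{A,B}\big(\|f_0\|_{k,1}+\|f_0\|_{k,\infty}\big).$$
For the rest of this step, move the origin of time to $T_2$. Define the finite quantities
$$U_2=\sup_{t\le T}(1+t)^{3/4}\|f(t)\|_{k,2},\qquad U_\infty=\sup_{t\le T}(1+t)^{3/2}\|f(t)\|_{k,\infty}.$$
By (2.8),
$$[Q(f)]_{k-1}\le C\|f\|_{k,2}\big(\|f\|_{k,2}+\|f\|_{k,\infty}\big).$$
Since $PQ(f)=0$, Lemma 10(d) with $\ell=k-2$ yields
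$$|f(t)|_2\le\frac{CD}{(1+t)^{3/4}}+C\eta_0U_2\int_0^t\frac{ds}{(1+t-s)^{5/4}(1+s)^{3/4}},$$
$$|f(t)|_*\le\frac{CD}{(1+t)^{3/2}}+C(U_2^2+\eta_0U_\infty)\int_0^t\frac{ds}{(1+t-s)^{3/2}(1+s)^{3/2}}.$$
The two integrals are $O((1+t)^{-3/4})$ and $O((1+t)^{-3/2})$ respectively. By (5.2),
$$U_2\le CD+C\eta_0U_2,\qquad U_\infty\le CD+CU_2^2+C\eta_0U_\infty.$$
Hence $U_2\le CD$ and $U_\infty\le C(D+D^2)$, uniformly in $T$. Since $D\le C_{A,B}$, interpolation in $x$ proves (b).

**Step 5: proof of (c).** The function $\phi_0=\varepsilon-(5+d)/2$ is a collision invariant. We claim that
$$\int v\,\phi_0\,\phi M\,dz=0\quad\text{for every collision invariant }\phi.\tag{5.3}$$
By parity, it suffices to check the $l$-th component with $\phi=mv_l$. Under the normalized Maxwellian of each species, $mv_l^2$ has mean $1$ and $mv_l^2\varepsilon$ has mean $(5+d)/2$. This proves (5.3).

By (b) and (2.8), $\|Q(f)\|_{k-1,1}\le C(1+t)^{-3/2}$. Lemma 10(a) and Duhamel's formula then give $\sup_{t,\xi}\|\hat f(t,\xi)\|_{k-1}\le C$. Next write
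$$\hat f(t)=S_0(t)\hat f_0+\int_0^tS_0(t-s)\big(\widehat{Q(f)}-iv\cdot\xi\,\hat f\big)(s)\,ds.$$
Since $P$ commutes with $S_0$, Lemma 10(b) gives
$$\|(1-P)\hat f(t,\xi)\|_{k-2}\le C\big((1+t)^{-3/2}+|\xi|\big).$$

Let $u(t,x)=\int\phi_0f\,dz$. By (5.3),
$$\partial_t\hat u=-i\xi\cdot\int v\phi_0(1-P)\hat f\,dz,$$
and therefore
$$|\hat u(t,\xi)-\hat u(0,\xi)|\le C\big(|\xi|+t|\xi|^2\big).$$
Define
$$Y_r(t)=\int u(t,x)e^{-|x|^2/(2r^2)}dx=(2\pi)^{-3/2}\int\hat u(t,\xi/r)e^{-|\xi|^2/2}d\xi.$$
Then $|Y_r(t)-Y_r(0)|\le C(r^{-1}+tr^{-2})$. As $r\to\infty$, $Y_r(0)$ tends to $Y_\infty:=\iint\phi_0f_0\,dx\,dz$, which is nonzero by hypothesis.

Take $r=R\sqrt t$ with $R$ large and fixed. For all large $t$, Hölder's inequality gives
$$\tfrac12|Y_\infty|\le|Y_r(t)|\le Cr^{3(1-1/p)}\|u(t)\|_{L^p}\le C_R\,t^{\frac32(1-\frac1p)}\|f(t)\|_{k,p}.$$
This proves (c) and completes the proof of Theorem 2. ∎
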